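\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\LARGE Clique subdivisions via crux: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_\alpha(G)$ be the least number of vertices in a subgraph of $G$ with average degree at least $\alpha d(G)$. Answering a conjecture of Liu and Montgomery, Yang and Yang showed that for small $\alpha$, every graph $G$ has a clique subdivision of order $\Omega\big(\min\{d(G),\sqrt{C_\alpha(G)/\log C_\alpha(G)}\}\big)$. We give a short proof that uses only Menger's theorem and works for every fixed $\alpha<1$.
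\end{abstract}

\section{Introduction}

An \emph{$H$-subdivision} arises from a graph $H$ when each edge is replaced with a path, no two of these paths sharing an internal vertex. The original vertices of $H$ are its \emph{branch vertices}. Mader \cite{Mader} proved that large average degree forces a subdivision of a large clique. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS2} found the correct order of magnitude: average degree $d$ forces a $K_{\Omega(\sqrt d)}$-subdivision. Complete bipartite graphs show that one cannot do better.

The obstruction in these examples is a shortage of vertices, so one expects more from graphs in which all small subgraphs are sparse. For instance, Liu and Montgomery \cite{LM} found a $K_{\Omega(d)}$-subdivision in every $C_4$-free graph of average degree $d$. They also proposed the following measure of the available space, whose name comes from \cite{HHKLLW}.

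\begin{definition}[Crux]
For $0<\alpha<1$ and a graph $G$, put
\[
C_\alpha(G)=\min\{v(H): H\subseteq G,\ d(H)\ge \alpha d(G)\}.
\]
\end{definition}

\begin{conj}[\cite{LM}]\label{conj}
For $\alpha=\frac1{100}$, the largest clique subdivision in a graph $G$ has order
$\Omega\Big(\min\Big\{d(G),\sqrt{\tfrac{C_\alpha(G)}{\log C_\alpha(G)}}\Big\}\Big)$.
\end{conj}

Regular graphs show that the first term is needed, and blow-ups of bounded-degree expanders show the same for the second, including its logarithm (see \cite{LM}). Im, Kim, Kim and Liu \cite{IKKL} came within a factor $(\log\log t)^6$ of the conjectured order $t$. Yang and Yang \cite{YY} then removed this factor for all $\alpha\le 1/(9\times10^4)$, with an absolute implied constant. We give a new proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $c=10^{-9}(1-\alpha)^2$. Every graph $G$ with $d(G)=d>0$ contains a $K_{\lfloor ct\rfloor}$-subdivision, where
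\[
t=\min\Big\{d,\sqrt{\tfrac{C_\alpha(G)}{\log C_\alpha(G)}}\Big\}.
\]
\end{theorem}

For $\alpha\le\frac12$ we have $c\ge10^{-10}$. Thus Theorem~\ref{main} contains the theorem of \cite{YY}, and it also covers the value $\alpha=\frac1{100}$ in Conjecture~\ref{conj}. The constants are chosen only for convenience.

\medskip
\noindent\textbf{Technical contribution.}
The proof in \cite{YY} distinguishes several ranges of the order, the degree and the crux, and uses results of \cite{IKKL} in some of them. Its main part builds tree-like structures called units and webs, and links them through a random vertex set by the method of Buci\'c and Montgomery \cite{BM}. The proof below treats all ranges at once and needs none of these tools.

We pass to one expander, choose disjoint stars in it, and assign a weight to each vertex. We then take a maximal family of paths of small weight between the centres of the stars, and show that half of the centres are pairwise joined. The new ingredient is the weighting. It comes from repeated use of a doubling lemma (Lemma~\ref{double}), and it stops the paths from cutting off many centres.

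The remaining ideas are borrowed. Passing to an expander and linking prospective branch vertices greedily is the method of Koml\'os and Szemer\'edi \cite{KS1,KS2}, and spare branch vertices are discarded in a similar way in \cite{LM,YY}. Lemma~\ref{expander} is a variant of the expander lemmas in \cite{KS2} and in Krivelevich's work on locally sparse graphs \cite{K1}. Wang and Yang \cite{WY} use a related lemma, also for every $\alpha<1$, to find dense minors in terms of the crux. As in their argument, we pay for weak expansion with the excess of the order over the crux. Lemma~\ref{prune} is a standard deletion argument (see the survey \cite{K2}). Spreading out the ends of paths by a flow before joining them goes back to Broder, Frieze and Upfal \cite{BFU}.

\section{Preliminaries}

\subsection{Notation}

We write $v(G)$, $e(G)$, $d(G)$ and $\delta(G)$ for the order, the number of edges, the average degree and the minimum degree of a graph $G$. For $X\subseteq V(G)$, the set $N(X)=N_G(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. An \emph{$m$-star} is a copy of $K_{1,m}$. Logarithms are to base $e$.

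\subsection{Sublinear expanders}

Given $k\ge1$, let $\phi(x)=\phi_k(x)=\min\{x,\,k^{1/4}x^{3/4}\}$. Then
\begin{equation}\label{scale}
a^{3/4}\phi(x)\le\phi(ax)\le a\,\phi(x)\qquad\text{for all }a\ge1\text{ and }x>0.
\end{equation}
In particular, $\phi$ is increasing and $\phi(x)/x$ is non-increasing. We use $\phi$ in place of the usual Koml\'os--Szemer\'edi expansion function.

\begin{definition}
Let $0<\eps\le1$ and $k\ge1$. An $n$-vertex graph $H$ is an \emph{$(\eps,k)$-expander} if $n\ge k$ and $|N(X)|\ge\eps\phi_k(|X|)$ for every $X\subseteq V(H)$ with $|X|\le 2n/3$.
\end{definition}

The crux enters the proof only through the next lemma.

\begin{lemma}\label{expander}
Let $0<\alpha<1$, let $G$ be a graph with $d(G)=d>0$, and let $k=C_\alpha(G)/2$. Then $G$ contains a $(\frac{1-\alpha}{8},k)$-expander $H$ with $\delta(H)\ge d/8$.
\end{lemma}

\begin{proof}
Note that $k\ge1$. Put $\eta=1-\alpha$ and $\psi(x)=x-\eta\phi(x)$, so that $\alpha x\le\psi(x)\le x$. Among the non-empty subgraphs $H\subseteq G$ with $e(H)\ge\frac d2\psi(v(H))$, one of which is $G$, choose one of least order $n$. Then $d(H)\ge\alpha d$, so $n\ge2k$.

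Let $0<x\le n/2$. Each $u\in(n-x,n)$ exceeds both $k$ and $x$, so $\phi'(u)=\frac34\phi(u)/u\le\frac34\phi(x)/x$. Hence
\begin{equation}\label{concave}
\phi(n)-\phi(n-x)\le\tfrac34\phi(x)\qquad\text{for }0<x\le n/2.
\end{equation}
By the minimality of $n$ and \eqref{concave} with $x=1$, every vertex $v$ of $H$ has degree
\[
e(H)-e(H-v)>\tfrac d2\big(\psi(n)-\psi(n-1)\big)\ge\tfrac d2\big(1-\tfrac34\eta\big)\ge\tfrac d8.
\]

Now let $X\subseteq V(H)$ have size $x$ with $1\le x\le2n/3$, and put $y=|N_H(X)|$. If $x+y=n$, then $y\ge x/2\ge\frac\eta8\phi(x)$. Otherwise $H[X\cup N_H(X)]$ and $H-X$ both have fewer than $n$ vertices, and together they contain every edge of $H$. So $\psi(n)<\psi(x+y)+\psi(n-x)$. Rearranging, and then using \eqref{concave} and \eqref{scale}, we get
\[
y>\eta\big(\phi(x)+\phi(n-x)-\phi(n)\big)\ge\tfrac\eta4\,\phi\big(\min\{x,n-x\}\big)\ge\tfrac\eta4\,\phi(x/2)\ge\tfrac\eta8\,\phi(x).\qedhere
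\]
\end{proof}

When a small set is deleted from an expander, most of the remaining vertices stay close to each other.

\begin{lemma}\label{prune}
Let $0<\rho\le1$, and let $H$ be a graph on $n\ge3$ vertices with $|N(X)|\ge\rho|X|$ whenever $|X|\le2n/3$. For each $D\subseteq V(H)$ with $|D|\le\rho n/12$, there is a set $U\subseteq V(H)\setminus D$ with $|U|\ge n-3|D|/\rho$ such that any two vertices of $U$ are joined by a path in $H[U]$ with at most $7\rho^{-1}\log n$ vertices.
\end{lemma}

\begin{proof}
Let $B\subseteq V(H)\setminus D$ be a largest set, possibly empty, with $|B|\le2n/3$ and $|N(B)\setminus D|\le\rho|B|/2$. Then $\rho|B|\le|N(B)|\le\rho|B|/2+|D|$, so $|B|\le2|D|/\rho\le n/6$. The set $U=V(H)\setminus(B\cup D)$ therefore has the required size.

If $X\subseteq U$ and $1\le|X|\le n/2$, then $|N(X)\cap U|>\rho|X|/2$, since otherwise $B\cup X$ would contradict the choice of $B$. Let $r=\lfloor3\rho^{-1}\log n\rfloor$. As $(1+\rho/2)^r\ge e^{\rho r/3}>n/2$, every ball of radius $r$ in $H[U]$ has more than $n/2$ vertices. Any two such balls meet, which gives a path with at most $2r+1\le7\rho^{-1}\log n$ vertices between their centres.
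\end{proof}

\subsection{Stars and flows}

\begin{lemma}\label{stars}
Let $p\le m$ be positive integers. Every graph $H$ with $\delta(H)\ge6m$ and $v(H)\ge4pm$ contains $p$ vertex-disjoint $m$-stars.
\end{lemma}

\begin{proof}
Take a maximum cut $(A,B)$ with $|A|\le|B|$, so that every vertex has at least $3m$ neighbours on the other side. We choose stars with centres in $A$ and leaves in $B$, one at a time. While fewer than $p$ have been chosen, at least $|B|-pm\ge|B|/2$ vertices of $B$ are unused, and each has at least $3m-p\ge2m$ unused neighbours in $A$. This gives at least $m|B|\ge m|A|$ edges, so some unused vertex of $A$ has $m$ unused neighbours in $B$.
\end{proof}

We need Menger's theorem with capacities, that is, the integral max-flow min-cut theorem.

\begin{theorem}[see \cite{FF}]\label{menger}
Let $A$ and $B$ be disjoint vertex sets in a graph whose vertices have positive integer capacities, and let $s\in\mathbb N$. Suppose that every vertex set meeting all paths from $A$ to $B$ has total capacity at least $s$. Then there are $s$ paths from $A$ to $B$, not necessarily distinct, such that no vertex lies on more of them than its capacity.
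\end{theorem}

\section{Main lemmas and overview}

By Lemma~\ref{expander}, it is enough to embed clique subdivisions in expanders. No bound on the maximum degree and no upper bound on the order will be needed.

\begin{lemma}[Embedding]\label{embed}
Let $0<\eps\le1$ and $k\ge100$, and let $H$ be an $(\eps,k)$-expander. Then $H$ contains a $K_t$-subdivision for every positive integer
\[
t\le10^{-6}\eps^2\min\Big\{\delta(H),\sqrt{\tfrac{k}{\log k}}\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $ct\ge1$. As $C_\alpha(G)\ge2$, this forces $k:=C_\alpha(G)/2\ge100$. Put $\eps=(1-\alpha)/8$. Lemma~\ref{expander} gives an $(\eps,k)$-expander $H\subseteq G$ with $\min\{\delta(H),\sqrt{k/\log k}\}\ge t/8$. Since $10^{-6}\eps^2/8\ge c$, Lemma~\ref{embed} gives a $K_{\lfloor ct\rfloor}$-subdivision in $H$.
\end{proof}

\subsection{Proof sketch of Lemma~\ref{embed}}

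We take $2t$ disjoint stars and join their centres greedily. The danger is that the paths already chosen surround the centres. To control this, we construct a random walk $R$ from a uniformly random leaf to a vertex that is uniformly distributed on a constant fraction of $H$. We also construct weights $w$ with $\PP(x\in V(R))\le8w(x)$ for every vertex $x$.

This inequality is used twice. First, if the used vertices have small total weight, then $R$ usually avoids them. Second, the expected weight of $R$ is at most $8\sum_xw(x)^2$, which will be a small multiple of $1/t^2$. So most centres can reach the set $U$ of Lemma~\ref{prune} cheaply. We choose $U$ to avoid the heaviest vertices, so that travel inside $U$ is cheap as well. Each new path then costs only a small multiple of $1/t^2$, and the total weight used stays small.

The walk is built in stages, each of which doubles the number of its possible positions. The next lemma provides one stage. It is important that the paths stay inside the doubled set.

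\begin{lemma}[Doubling]\label{double}
Let $0<\rho\le1$, and let $S$ be a set of $s\ge1$ vertices in a graph $H$ with $|N(X)|\ge\rho|X|$ whenever $|X|\le2s$. Then there are a set $S'\supseteq S$ of size $2s$ and paths $P_x$ $(x\in S)$ in $H[S']$ such that $P_x$ starts at $x$, each vertex of $S'\setminus S$ is the last vertex of exactly one $P_x$, and no vertex lies on more than $3/\rho$ of the paths.
\end{lemma}

\begin{proof}
Attach a new pendant vertex to each vertex of $H$. Call it a \emph{source} if its neighbour is in $S$, and a \emph{sink} otherwise. Give the new vertices capacity $1$, and give the vertices of $H$ capacity $q=\lceil1/\rho\rceil+1\le3/\rho$.

Suppose that a set $T$ of capacity less than $s$ meets all paths from sources to sinks. Say that $T$ contains $a$ sources and $b$ vertices of $H$. Let $X$ be the set of vertices of $H$ that can be reached from a source by a path avoiding $T$. Then $|X|\ge s-a-b$. The sink attached to each vertex of $X\setminus S$ lies in $T$, so $|X|\le2s$. Also $N_H(X)\subseteq T$, so $b\ge\rho|X|$. Hence $T$ has capacity at least
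\[
a+qb\ge a+b+b/\rho\ge a+b+|X|\ge s,
\]
a contradiction.

By Theorem~\ref{menger}, there are therefore paths $P_x$ $(x\in S)$ in $H$ from $x$ to distinct vertices outside $S$, with no vertex on more than $q$ of them. Choose such paths with minimum total length, and let $S'$ consist of $S$ and their $s$ last vertices. If some $P_x$ visited a vertex outside $S'$, we could end $P_x$ there and reduce the total length. So all the paths lie in $H[S']$.
\end{proof}

\section{Proof of Lemma~\ref{embed}}

\begin{proof}[Proof of Lemma~\ref{embed}]
Let $n=v(H)$ and $f=\eps\phi_k$, and put
\[
\gamma=\frac1{200},\qquad m=\Big\lceil\frac{t}{\eps^2\gamma^2}\Big\rceil,\qquad s=2tm,\qquad\rho=\frac{f(n)}{n}=\eps\Big(\frac kn\Big)^{1/4}.
\]
By \eqref{scale}, $f(x)\ge\rho x$ for $0<x\le n$. Since $2t\le m\le5\cdot10^4\,t/\eps^2$, the bound on $t$ gives $6m\le\delta(H)$ and $4s\le k\le n$. In particular $f(s)=\eps s$. By Lemma~\ref{stars}, $H$ contains $2t$ vertex-disjoint $m$-stars. Let $Z$ be the set of their centres, and let $S_0$ be the set of their $s$ leaves.

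\medskip
\noindent\textbf{Phase 1. Building the weights and the random walk.}
\medskip

Write $s_j=2^js$, and let $J$ be the least index with $s_J>n/3$. Then $s_J\le2n/3$. For $j=1,\dots,J$, apply Lemma~\ref{double} to $S_{j-1}$ with expansion rate $f(s_j)/s_j$. This gives a set $S_j\supseteq S_{j-1}$ of size $s_j$ and paths $P^j_x$ $(x\in S_{j-1})$ in $H[S_j]$. They match $S_{j-1}$ to $S_j\setminus S_{j-1}$, and each vertex lies on at most $3s_j/f(s_j)$ of them.

List the vertices of $H$ as $x_1,\dots,x_n$ so that every $S_j$ is an initial segment, and define
\[
w(x_i)=\frac1{f(\max\{i,s\})}.
\]
The weight $w(X)$ of a vertex set is the sum of the weights of its elements. The weight of a path or walk is the weight of its vertex set.

Define a random walk $R$ as follows. At stage $0$, choose a starting vertex uniformly from $S_0$. At stage $j=1,\dots,J$, with current position $x\in S_{j-1}$, toss a new fair coin and either stay at $x$ or traverse $P_x^j$. By induction, the position after stage $j$ is uniform on $S_j$. In particular, the last vertex of $R$ is uniform on a set of more than $n/3$ vertices.

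\begin{claim}\label{walk}
We have $\PP(x\in V(R))\le8w(x)$ for every vertex $x$, and $\EE\,w(R)\le12\gamma^2/t^2$.
\end{claim}

\begin{proof}
Stage $j$ adds only vertices of $S_j$ to the walk. For $j\ge1$, it adds a given vertex with probability at most
\[
\frac12\cdot\frac1{s_{j-1}}\cdot\frac{3s_j}{f(s_j)}=\frac3{f(s_j)},
\]
and the same bound holds for $j=0$ because $1/s\le3/f(s)$. Vertices outside $S_J$ are never visited. For $x\in S_J$, let $h$ be the least index with $x\in S_h$. Then $w(x)\ge1/f(s_h)$, so by \eqref{scale},
\[
\PP(x\in V(R))\le\sum_{j=h}^J\frac3{f(s_j)}\le\frac3{f(s_h)}\sum_{i\ge0}2^{-3i/4}\le8w(x).
\]
By \eqref{scale} again, $f(i)\ge\eps s^{1/4}i^{3/4}$ for $i\ge s$. Therefore
\[
\EE\,w(R)\le8\sum_xw(x)^2\le\frac8{\eps^2}\Big(\frac1s+\frac1{\sqrt s}\int_s^\infty u^{-3/2}\,du\Big)=\frac{24}{\eps^2s}\le\frac{12\gamma^2}{t^2}.\qedhere
\]
\end{proof}

\noindent\textbf{Phase 2. Building the subdivision from light paths.}
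\medskip

Put $\lambda=\gamma/(3t^2)$. Call a path between two distinct vertices of $Z$ \emph{light} if its internal vertices lie outside $Z$ and have total weight at most $3\lambda$. Let $\mathcal P$ be a maximal family of internally vertex-disjoint light paths, with at most one path for each pair in $Z$. Let $W$ consist of $Z$ and all vertices on these paths. Every vertex has weight at most $1/(\eps s)$, so
\begin{equation}\label{used}
w(W)\le\binom{2t}2\cdot3\lambda+\frac{2t}{\eps s}\le2\gamma+\frac1{\eps m}\le3\gamma.
\end{equation}

\begin{claim}\label{core}
There is a set $U\subseteq V(H)\setminus W$ with $|U|\ge(1-12\gamma)n$ such that any two vertices of $U$ are joined by a path in $H[U]$ of weight at most $\lambda$.
\end{claim}

\begin{proof}
Every vertex has weight at least $1/f(n)=1/(\rho n)$, so $|W|\le3\gamma\rho n$ by \eqref{used}. Hence the set
\[
D=W\cup\{x_i:i\le\gamma\rho n\}
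\]
has size at most $4\gamma\rho n\le\rho n/12$. Let $U$ be given by Lemma~\ref{prune}. Then $|U|\ge(1-12\gamma)n$, and each $x_i\in U$ has $w(x_i)\le1/(\rho i)\le1/(\gamma\rho^2n)$. So the paths provided by that lemma have weight at most
\[
\frac{7\log n}{\gamma\rho^3n}=\frac{7\log n}{\gamma\eps^3k^{3/4}n^{1/4}}\le\frac{7\log k}{\gamma\eps^3k}\le\lambda.
\]
The first inequality holds because $n\ge k\ge e^4$ and $u^{-1/4}\log u$ is decreasing for $u\ge e^4$. The second holds because $t^2\le10^{-12}\eps^4k/\log k$.
\end{proof}

Call a walk \emph{good} if it avoids $W$, ends in $U$ and has weight at most $\lambda$. By Claims~\ref{walk} and~\ref{core}, inequality \eqref{used} and Markov's inequality, the probability that $R$ is not good is at most
\[
8w(W)+\frac{n-|U|}{n/3}+\frac{\EE\,w(R)}{\lambda}\le24\gamma+36\gamma+36\gamma<\frac12.
\]
The walk $R$ starts in each of the $2t$ stars with probability $1/(2t)$. So there is a set $Z'\subseteq Z$ of $t$ centres such that, for each $z\in Z'$, some good walk $R_z$ starts at a neighbour of $z$.

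Suppose that two distinct vertices $z,z'\in Z'$ are not joined by a path in $\mathcal P$. By Claim~\ref{core}, the last vertices of $R_z$ and $R_{z'}$ are joined by a path $Q$ in $H[U]$ of weight at most $\lambda$. Go from $z$ along $R_z$, then along $Q$, and then backwards along $R_{z'}$ to $z'$. This walk contains a path from $z$ to $z'$ whose internal vertices avoid $W$ and have total weight at most $3\lambda$. That path can be added to $\mathcal P$, contradicting maximality. Hence every pair in $Z'$ is joined by a path in $\mathcal P$, and these paths form a $K_t$-subdivision.
\end{proof}

\section{Concluding remarks}

Taking $k=n$ in Lemma~\ref{embed} gives a statement about ordinary vertex expanders. If an $n$-vertex graph $H$ satisfies $|N(X)|\ge\eps|X|$ whenever $|X|\le2n/3$, then it has a clique subdivision of order $\Omega\big(\eps^2\min\{\delta(H),\sqrt{n/\log n}\}\big)$.

The constant in Theorem~\ref{main} must tend to $0$ as $\alpha\to1$. To see this, take $d^3$ copies of $K_{d,d}$, delete one edge from each, and join the copies in a ring by single edges to obtain a connected $d$-regular graph $G$. Every proper subgraph has average degree less than $d$, so $C_\alpha(G)=2d^4$ when $\alpha$ is close enough to $1$. Only two edges leave each copy. So for $r\ge4$, the branch vertices of a $K_r$-subdivision lie in one copy, and at most one of its paths leaves that copy. Half of the branch vertices lie on the same side, and all but at most one of the paths between them use a vertex on the other side. Thus $r=O(\sqrt d)$. We have not determined the best dependence of $c$ on $1-\alpha$.

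\begin{thebibliography}{99}

\bibitem{BT}
B.~Bollob\'as and A.~Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{BFU}
A.~Z.~Broder, A.~M.~Frieze and E.~Upfal, Existence and construction of edge-disjoint paths on expander graphs, \emph{SIAM J. Comput.} 23 (1994), 976--989.

\bibitem{BM}
M.~Buci\'c and R.~Montgomery, Towards the Erd\H{o}s--Gallai cycle decomposition conjecture, \emph{Adv. Math.} 437 (2024), 109434.

\bibitem{FF}
L.~R.~Ford and D.~R.~Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.

\bibitem{HHKLLW}
J.~Haslegrave, J.~Hu, J.~Kim, H.~Liu, B.~Luan and G.~Wang, Crux and long cycles in graphs, \emph{SIAM J. Discrete Math.} 36 (2022), 2942--2958.

\bibitem{IKKL}
S.~Im, J.~Kim, Y.~Kim and H.~Liu, Crux, space constraints and subdivisions, arXiv:2207.06653.

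\bibitem{KS1}
J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs, \emph{Combin. Probab. Comput.} 3 (1994), 247--256.

\bibitem{KS2}
J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{K1}
M.~Krivelevich, Finding and using expanders in locally sparse graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 611--623.

\bibitem{K2}
M.~Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge University Press, 2019, 115--142.

\bibitem{LM}
H.~Liu and R.~Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017), 203--222.

\bibitem{Mader}
W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{WY}
X.~Wang and D.~Yang, Embedding dense minors via crux, arXiv:2610.39957.

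\bibitem{YY}
D.~Yang and F.~Yang, Embedding clique subdivisions via crux, arXiv:2405.15409.

\end{thebibliography}

\end{document}
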